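# Spectral statistics of a pseudo-integrable map: Diophantine parameters and large denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogomolny, Dubertrand and Schmit [arXiv:0903.2231] calculated the spectral statistics of a quantized pseudo-integrable map with random phases for fixed rational parameter $\alpha=m/q$, assuming an unproved conjecture. For irrational $\alpha$ they gave numerical evidence only. We prove unconditionally that the non-symmetric ensemble has the local statistics of the circular unitary ensemble, and Gaussian eigenvector moments. This holds for every Diophantine $\alpha$, and for rational $\alpha$ whose denominator is a small power of the dimension $N$, provided that $\alpha N$ is not too close to an integer.

## 1. Introduction

Quantum chaos predicts Poisson statistics for integrable systems [1] and random matrix statistics for chaotic ones [2]. Pseudo-integrable systems belong to neither class. A basic model is the torus map $(p,x)\mapsto(p+\alpha,\,x+f(p+\alpha))$, quantized in [3]. With random phases [4] it gives the $N\times N$ unitary matrix

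$$M=DU,\qquad D=\mathrm{diag}(e^{i\Phi_k}),\qquad U_{kp}=\frac1N\sum_{n=0}^{N-1}e^{2\pi i n(k-p+\alpha N)/N}.\tag{1}$$

We take the $\Phi_k$ independent and uniform, which is the non-symmetric ensemble. The eigenvalues of $M$ are $e^{i\theta_n}$, $-\pi<\theta_n\le\pi$.

For fixed $\alpha=m/q$ the nearest-neighbour distribution was calculated in [4] when $mN\equiv\pm1$ mod $q$, and in [5] for all non-zero residues. Both calculations assume that $M^q$ has Poisson statistics. The underlying uniform measure on interlacing configurations is now known to be determinantal (see [6]), but its connection with (1) remains conjectural. In [7] an exact eigenvalue law was found for a Ruijsenaars–Schneider ensemble with additional random coordinates, and the passage to (1) was left unproved. For Diophantine $\alpha$, the authors of [5] observed GUE statistics numerically, in a regime outside the reach of their method. To our knowledge no non-trivial local limit has been proved for (1).

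The purpose of this paper is to prove such a limit. Let $\|x\|_{\mathbb Z}$ be the distance from $x$ to the integers, and fix $0<\delta\le1/4$. We allow $\alpha$ to depend on $N$ and assume that, for some co-prime $m,q$,

$$|\alpha-m/q|\le q^{-2},\qquad N^\delta\le q\le N^{1/2-\delta},\qquad \|\alpha N\|_{\mathbb Z}\ge1/\log N.\tag{2}$$

**Under (2) we show that the points $N\theta_n/2\pi$ converge to the sine process and that eigenvectors have Gaussian moments.** Two families are covered.

* Every fixed Diophantine $\alpha$, meaning that $\|l\alpha\|_{\mathbb Z}\ge cl^{-A}$ for some $c,A>0$ and all $l\ge1$. Take for $m/q$ the last convergent with $q\le N^{1/4}$. The last condition in (2) then holds for a set of $N$ of density one. This includes almost all $\alpha$, all algebraic irrationals, and the example $\sqrt5/4$ of [5].
* Every $\alpha=m/q$ with $q$ in the stated range and $mN\equiv k$ mod $q$, where $\|k/q\|_{\mathbb Z}\ge1/\log N$.

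Some condition on $\alpha N$ is necessary, since $U$ is a permutation when $\alpha N$ is an integer (see also [3]).

Universality for ensembles of the form $DU$ was conjectured by Tanner [8] and derived non-rigorously by supersymmetry [9]. The closest theorems we know with diagonal disorder concern weak disorder, on tori of dimension at least three [10] and on random regular graphs [11]. In (1) the disorder is maximal and $U$ is deterministic.

Several of our tools have precedents. Stochastic flows of resolvents are used in [10, 12]. Our flow exploits analyticity as in Lloyd's model [13], for which a Brownian interpolation appears in [14]. Its stability analysis was suggested by randomized Gaussian elimination for Laplacians [15]. Measuring non-Gaussianity by the norm of a moment tensor is the frame-potential device from the theory of designs. Recovering a spectrum from corners of an invariant matrix follows [16].

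Section 2 treats short times. Section 3 bounds the Green function of an associated Markov chain, and Section 4 carries this bound almost to the Heisenberg time. Section 5 proves Gaussianity, and Section 6 deduces the spectral statistics. Section 7 is a summary. The estimates for a single jump of the flow are in the Appendix.

We write $|x|_N=N\|x/N\|_{\mathbb Z}$. The entrywise product is $A\circ B$, the Hilbert–Schmidt norm is $\|A\|_{\rm HS}$, and $\Pi$ projects on vectors with zero sum. An event is *very likely* if it fails with probability smaller than every power of $1/N$. The notation $X\prec Y$, or $X=O_\prec(Y)$, means that $|X|\le N^\varepsilon Y$ is very likely for each $\varepsilon>0$, uniformly in all indices.

## 2. Short-time propagation

Put $\ell_0=N^{\delta^2/100}$ and $J=\ell_0\log^2N$. From (2),

$$|j\alpha N|_N\ge N/2q\ge N^{1/2}/2\qquad(1\le j\le q/2).\tag{3}$$

Let $\phi_n(k)=N^{-1/2}e^{2\pi ink/N}$, $X=\mathrm{diag}(e^{2\pi ik/N})$ and $\gamma=e^{2\pi i\alpha N}$. Since $X\phi_n=\phi_{n+1}$ and $U\phi_n=e^{2\pi i\alpha n}\phi_n$ for $0\le n<N$,

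$$U^*X^lU=e^{-2\pi il\alpha}X^l\big(1+(\gamma-1)Q_l\big)\qquad(0\le l\le N/2),\tag{4}$$

where $Q_l$ projects on $\phi_{N-l},\dots,\phi_{N-1}$. For $l=1$ this is the rank-one relation of [4, 5].

Fix $p$ and set $u_j(k)=|k-p+j\alpha N|_N$. By (3) the sets $I_j=\{k:u_j(k)\le N^{1/4}\}$, $1\le j\le J$, are disjoint. Let $D_j$ agree with $D$ on $I_j$ and have fresh uniform phases elsewhere, so that the $D_j$ are independent. Define $\psi_0=e_p$, $\psi_j=D_jU\psi_{j-1}$, and

$$\chi_j=\sum_k|\psi_j(k)|^2e^{2\pi il(k-p+j\alpha N)/N},\qquad\kappa=l/N.$$

By (4),

$$\chi_{j+1}-\chi_j=(\gamma-1)e^{2\pi il(j\alpha-p/N)}\,\psi_j^*X^lQ_l\psi_j.$$

Khintchine's inequality gives $\phi_n^*\psi_j=O(N^{-1/2})$ in every moment, so this increment is $O(\kappa)$ in every moment. Its mean over $D_j$ is $(\gamma-1)\kappa\chi_j$. Thus $\chi_{j+1}-a\chi_j$ is a martingale difference of size $O(\kappa)$, where $a=1+(\gamma-1)\kappa$ and $|a|^2\le1-c\kappa/\log^2N$. Direct summation and Burkholder's inequality give, respectively,

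$$|\chi_j-1|\prec j\kappa,\qquad|\chi_j|\prec|a|^j+\sqrt\kappa.$$

Averaging the first bound over $0\le l<N/u$ shows that the mass of $\psi_j$ on $\{u_j\ge u\}$ is $\prec j/u$ for $u\ge2$. Inserting the second in the Fejér kernel with cutoff $\kappa\le j^{-2/3}/2$ gives $|\psi_j(k)|^2\prec j^{-1/3}$. Finally,

$$\|M^je_p-\psi_j\|\le2\sum_{i\le j}\|1_{I_i^c}\psi_i\|\prec J^{3/2}N^{-1/8}\le N^{-1/10}.$$

We have proved the following.

**Lemma 1.** *For $1\le j\le J$,*

$$|(M^j)_{kp}|^2\prec\min\Big(j^{-1/3},\frac j{1+u_j(k)}\Big)+N^{-1/5},\qquad\sum_{k\notin I_j}|(M^j)_{kp}|^2\prec N^{-1/5}.$$

## 3. Classical Green function

For $0\le\sigma<1$ put $\ell=1/(1-\sigma)$, $Z=\sqrt\sigma D$, and

$$G=(1-ZU)^{-1},\quad R=UG,\quad F=G+G^*-1,$$
$$\rho=\mathrm{diag}\,F,\quad T=R\circ\bar R,\quad K=R\circ R^*.$$

Then $G=1+ZR$, $\|R\|\le2\ell$ and $G^*G=GG^*=\ell F$. In particular $F\ge0$ and

$$\sum_pT_{kp}=\sum_pT_{pk}=\ell\rho_k.\tag{5}$$

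Hence $\mathcal P=\rho^{-1}T/\ell$ is a Markov matrix with invariant measure $\rho$.

Fix a small $\varepsilon_0>0$ and take $N^{\varepsilon_0}\le\eta\le\eta_1:=\ell_0^{1/100}$. We aim at $\ell=N/\eta$, where $F$ is concentrated on about $\eta$ levels. For $\ell\le N/\eta$ define

$$\tau=\frac1\ell-\frac\eta{2N},\qquad\mathcal L=\frac\rho\tau-T,\qquad\Psi=T\mathcal L^{-1}T,\qquad\Theta=T+\Psi.$$

We have $1/2\le\tau\ell<1$. The matrices $\Psi$, $\Theta$, $\mathcal L^{-1}$ have non-negative entries, and

$$\Theta=T(1-\tau\rho^{-1}T)^{-1},\qquad\mathcal L^{-1}=\tau\rho^{-1}+\tau^2\rho^{-1}\Theta\rho^{-1}.\tag{6}$$

To locate the large entries of $T$, put

$$d(k,p)=\min_{j\ge1}\big(j+|k-p+j\alpha N|_N\big),\qquad g_{kp}=\eta^{-1}+d(k,p)^{-1/4}.$$

Call $(k,p)$ *close* if $d(k,p)\le\eta^4$. Each row and column contains at most $\nu=\eta^8$ close pairs. The function $d$ obeys the triangle inequality, so

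$$g_{kp}^{-1}\le2\,(g_{kj}^{-1}+g_{jp}^{-1}).\tag{7}$$

By (3), $d(k,k)\ge N^\delta/2$. Thus $(k,p)$ and $(p,k)$ are never both close.

For $\ell\le\ell_0$ expand $R=D^{-1}\sum_{j\ge1}\sigma^{(j-1)/2}M^j$. Let $\tilde R$ retain only the terms with $j\le J$ and $k\in I_j$. By Lemma 1 the columns of $E=R-\tilde R$ have norm $\prec N^{-1/11}$. With $T^{(j)}_{kp}=|(M^j)_{kp}|^21_{k\in I_j}$ we obtain, entrywise,

$$T=\sum_{j\le J}\sigma^{j-1}T^{(j)}+O_\prec(N^{-1/11}),\qquad\rho_k=1+O_\prec(N^{-1/11}).\tag{8}$$

Since $\min(j^{-1/3},j/(1+u))\le C(j+u)^{-1/4}$, it follows that $T_{kp}\prec g_{kp}$.

By (3), $\tilde R\circ\tilde R^*=0$, so $K=E\circ R^*+(E\circ\tilde R^*)^*$. The norm of $A\circ B$ is at most the largest column norm of $A$ times the largest row norm of $B$. Therefore $\|K\|\prec1$.

Now let $\ell=\ell_0$ and $\beta=\tau\ell_0=1-\ell_0\eta/2N$. Then

$$\Psi=\ell_0\,\rho\,\mathcal P^2\int_0^\infty e^{-s(1/\beta-1)}e^{-s(1-\mathcal P)}\,ds.\tag{9}$$

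We split the integral at $L=N^{\delta/10}$.

*Long times.* Since $R^{-1}=U^*-Z$ has norm at most 2, every real diagonal $y$ satisfies

$$\sum T_{kp}(y_k-y_p)^2=\|[R,y]\|_{\rm HS}^2\ge\tfrac1{16}\sum|U_{kp}|^2(y_k-y_p)^2.\tag{10}$$

By (4) the circulant $U\circ\bar U$ has eigenvalues $\lambda_l=e^{-2\pi il\alpha}(1+(\gamma-1)l/N)$, $0\le l\le N/2$, and their conjugates. By (2),

$$1-\mathrm{Re}\,\lambda_l\ge c\,\big(\|l\alpha\|_{\mathbb Z}^2+l/N\big)/\log^2N.$$

Consider the $l\ge1$ with $\|l\alpha\|_{\mathbb Z}^2+l/N\le x$. By (3) there are none if $x<cN^{\delta-1}$. Otherwise, splitting $l$ into blocks of length $q/2$ bounds their number by

$$C(1+xN/q)(1+q\sqrt x)\le CNx^{1+\delta}\qquad(x\le1).$$

Let $\mathcal E$ be the Dirichlet form of $\mathcal P$. Separating these Fourier modes from the others gives, when $\sum\rho_ky_k=0$,

$$\|y\|_2^2\le Cx^{1+\delta}\|y\|_1^2+Cx^{-1}\ell_0\log^2N\;\mathcal E(y)\qquad(x>0).$$

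We apply Nash's argument [17]. For a mean-zero solution of the heat equation with bounded $\ell^1$ norm, optimizing in $x$ shows that its squared $\ell^2(\rho)$ norm $v$ obeys

$$-v'\ge c\,v^{1+1/(1+\delta)}/(\ell_0\log^2N).$$

The adjoint chain has the same Dirichlet form. Composing the two resulting bounds gives

$$\big|e^{-s(1-\mathcal P)}(k,p)-\rho_p/\mathrm{Tr}\rho\big|\prec(\ell_0/s)^{1+\delta}.$$

So $s>L$ contributes $\prec\eta^{-1}+\ell_0^{2+\delta}L^{-\delta}\prec\eta^{-1}$ to each entry of (9).

*Short times.* Up to an exponentially small error, $s\le L$ contributes at most $2\ell_0\sum_{2\le n\le4L}\mathcal P^n$. Replace $\mathcal P$ by $\tilde{\mathcal P}=\ell_0^{-1}\sum_{j\le J}\sigma^{j-1}T^{(j)}$. The rows of $\mathcal P$ and the columns of $\tilde{\mathcal P}$ have sums at most one, so by telescoping the total entrywise error is $\prec\ell_0L^2N^{-1/11}\le\eta^{-1}$.

An entry $(T^{(j_1)}\cdots T^{(j_n)})_{kp}$ is $\prec j_1^{-1/3}$. It vanishes unless $|k-p+j\alpha N|_N\le nN^{1/4}$ for $j=j_1+\dots+j_n$, and by (3) this determines $j$. The geometric law $\sigma^{j-1}/\ell_0$ has constant renewal density $1/\ell_0$. Summing first over $n$ and $j_2,\dots,j_n$ therefore bounds the contribution by

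$$O_\prec\Big(\sum_{j_1}\ell_0^{-1}\sigma^{j_1-1}j_1^{-1/3}\Big)=O_\prec(\ell_0^{-1/3}).$$

The mode count also shows that $\mathcal E$ has spectral gap at least $cN^{\delta-1}/(\ell_0\log^2N)$. In $\Theta=\ell_0\rho\mathcal P(1-\beta\mathcal P)^{-1}$, separate the invariant mode and use (8). This gives $\|\Pi\Theta\|\prec N^{10/11}+\ell_0^2N^{1-\delta}$.

**Lemma 2.** *For $\ell\le\ell_0$, $T_{kp}\prec g_{kp}$. For $\ell=\ell_0$,*

$$\Psi_{kp}\prec\eta^{-1},\qquad\|K\|\prec1,\qquad\|\Pi\Theta\|\prec N\eta^{-2}.$$

## 4. Flow of the phases

Independently for each $j$, let $z_j(\sigma)$ be the point where a planar Brownian motion from the origin first meets the circle $|z|^2=\sigma$. At each $\sigma$, $Z=\mathrm{diag}(z_j)$ has the law of $\sqrt\sigma D$.

Write $\Delta f$ for the change of $f(Z)$ when $z_j$ jumps to a point $z_j+h$ of the same circle, and $\oint$ for the uniform average over that point. The Poisson kernel shows that the generator is

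$$\mathcal Jf=\sum_j\oint\frac{\Delta f-h\,\partial_{z_j}f-\bar h\,\partial_{\bar z_j}f}{|h|^2}.$$

Holomorphic functions and their conjugates are martingales. For the resolvent,

$$\Delta R_{ab}=wR_{aj}R_{jb},\qquad w=\frac h{1-hR_{jj}},\qquad\oint\frac{|w|^2}{|h|^2}=\frac1{\rho_j},\qquad\oint\frac{w^2}{|h|^2}=0.\tag{11}$$

The last integral vanishes because $h/\bar h=-z_j(z_j+h)/\sigma$. Consequently

$$\mathcal J\rho=0,\qquad\mathcal JT=T\rho^{-1}T,\qquad\mathcal JK=K\rho^{-1}K.\tag{12}$$

The matrix $\Theta$ is constant along solutions of the Riccati equation $\dot T=T\rho^{-1}T$ with $\rho$ fixed. We show that the jumps hardly change it.

Fix $0<\varepsilon<\varepsilon_0/100$ and put

$$\Lambda=\frac{N^{2\varepsilon}}\eta,\qquad f_{kp}=1+\eta\Psi_{kp}+\frac{T_{kp}}{g_{kp}\log N}.$$

Run the flow from $\ell=\ell_0$ to $\ell=N/\eta$, stopping if $\max f_{kp}>N^\varepsilon$ or $\|K\|>\ell\Lambda^{1/3}$. Before stopping,

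$$\Psi_{kp}\le\Lambda,\qquad T_{kp}\le\Lambda+C1_{(k,p)\ \rm close},\qquad\tfrac12\le\rho_k\le2,\qquad|w|\le2|h|.\tag{13}$$

For a close pair we used that $F_{kp}=z_kR_{kp}+\overline{z_pR_{pk}}$ is bounded by $\sqrt{\rho_k\rho_p}$, while $R_{pk}$ is small. Note also that $\nu\le\ell\Lambda^3$.

Call $(k,j,p)$ *exceptional* if $(k,j)$ or $(j,p)$ is close. The Appendix proves that, before stopping,

$$(\partial_\sigma+\mathcal J)\Psi_{kp}=-(T\rho^{-1}T)_{kp}+O(\ell\Lambda^{4/3}),\tag{14}$$

$$\sum_j\oint\frac{|\Delta\Psi_{kp}|^2}{|h|^2}\le C\ell\Lambda^3,\qquad|\Delta\Psi_{kp}|\le C|h|\big(\Lambda^{3/2}+\Lambda1_{\rm exceptional}\big),\tag{15}$$

$$f_{kp}+\Delta f_{kp}\le C\big(f_{kp}+T_{kj}f_{jp}+f_{kj}T_{jp}+T_{kj}f_{jj}T_{jp}\big).\tag{16}$$

*First stopping rule.* Let $V=\sum f_{kp}^n$ with $n\ge2$ fixed. By (12) and (14), the drift of $f_{kp}$ is at most

$$-\tfrac\eta4(T^2)_{kp}+C\eta\ell\Lambda^{4/3}.\tag{17}$$

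The Taylor remainder for $f^n$ is at most $C_n\max(f,f+\Delta f)^{n-2}|\Delta f|^2$.

For non-exceptional triples, (16) gives $f+\Delta f\le Cf$, and (11) gives $|\Delta T_{kp}|^2\le C|h|^2T_{kj}T_{jp}(T_{kp}+\Lambda^2)$. Summing over these $j$,

$$\sum_j\oint\frac{|\Delta f_{kp}|^2}{|h|^2}\le C\eta^2\ell\Lambda^3+\frac{C\eta f_{kp}}{\log N}(T^2)_{kp}.$$

The last term is absorbed by the negative term in (17).

For exceptional triples, (7) and (15) give $|\Delta f|\le C|h|N^{2\varepsilon}$. In (16) a term containing a non-close factor $T$ is $O(1)$. Among the remaining terms, each entry of $f$ occurs for at most $C\nu^2$ exceptional triples. Their total contribution is thus at most $C_n\nu^2N^{4\varepsilon}V$.

Altogether $(\partial_\sigma+\mathcal J)V\le\ell\eta^{-1/4}V$, while $\int\ell\,d\sigma\le\log N$. By Lemma 2 we very likely start with $\max f\le N^{\varepsilon/2}$. The first rule then operates with probability at most $2N^{2-n\varepsilon/2}$, where $n$ is arbitrary.

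*Second stopping rule.* We use a standard matrix inequality [18]. Suppose a matrix martingale $Y$ of this flow starts at zero, has jumps of norm at most $a$, and satisfies

$$\Big\|\sum_j\oint\frac{\Delta Y\Delta Y^*+\Delta Y^*\Delta Y}{|h|^2}\Big\|\le v(\sigma)$$

for a deterministic $v$ with $\int v\,d\sigma\le a^2$. Then $\sup\|Y\|\prec a$. Indeed, after Hermitian dilation, the Golden–Thompson inequality makes $\mathrm{Tr}\,e^{\pm Y/a}\exp(-a^{-2}\int v)$ a supermartingale.

Apply this to the martingale part of $R\circ B$, where $B\in\{R,\bar R,R^T,R^*\}$. A jump consists of two terms $O(h)\,\mathrm{diag}(u_j)B'\mathrm{diag}(v_j)$, with $B'=B$ or $R$, and one term $O(h^2)(u_j\circ u_j')(v_j\circ v_j')^T$. All the vectors are the $j$th row or column of $R$, possibly conjugated. By (5) and (13), each term has norm at most $C(\Lambda\ell+\sqrt{\nu\ell})\le C\Lambda\ell$.

Let $x$ be a unit vector and $S$ the matrix with columns $v_j$. The matrix $B'\mathrm{diag}(x)S$ has squared Hilbert–Schmidt norm at most $C\ell^3$. Its $(a,j)$ entry has squared modulus at most $C\ell\sum_b|B'_{ab}x_b|^2$. Separating close pairs gives

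$$\sum_j\|\mathrm{diag}(u_j)B'\mathrm{diag}(v_j)x\|^2\le C(\Lambda\ell^3+\nu\ell^2).$$

The rank-one term also contributes at most $C\Lambda\ell^3$, because $\|u_j\circ u_j'\|^2\le C\Lambda\ell$ and the matrix with columns $v_j\circ v_j'$ has norm $O(\ell)$. The adjoint terms have the same form.

Applying the inequality up to each dyadic value of $\ell$, we find that all four martingales are $\prec\ell\sqrt\Lambda$ in norm. The integrated drift of $K$ is at most $2\ell\Lambda^{2/3}$. Hence $\|K\|\prec\ell\sqrt\Lambda$, and very likely the second rule does not operate either. The products $R\circ R$ and $R\circ R^T$ have no drift and have initial norm $O(\ell_0)$.

Finally, by (15) and the same inequality, using Hilbert–Schmidt norms, the martingale part of $\Psi$ has norm $\prec N\Lambda^{3/2}$. By (12) and (14), the integrated drift of $\Theta$ has entries $O(\Lambda^{4/3}\log N)$. Lemma 2 now gives $\|\Pi\Theta\|\prec N\Lambda^{4/3}$ at the final time. By (6) the same holds for $\Pi T$. Since $\varepsilon$ is arbitrary, we obtain the next lemma.

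**Lemma 3.** *For $\ell\le N/\eta$, $T_{kp}\prec g_{kp}$. For $\ell=N/\eta$,*

$$\|\Pi T\|+\|K\|+\|R\circ R\|+\|R\circ R^T\|\prec\ell\eta^{-1/3}.$$

## 5. Gaussian moments

From now on $\ell=N/\eta$. We compare two laws of a test vector $x$. Under $\mu_0$ it is a uniformly chosen basis vector times a uniform phase. Under $\mu_1$ it is complex Gaussian with covariance $1/N$. Put $\mu=\mu_0-\mu_1$.

Let $t$ range over $1$ and the numbers $1-2^{-i}$, $0\le i\le\log_2N$. Define $G_t=G(tZ)$ and $W=\sum_tF(tZ)$. These are martingales, and each is a function of $M=ZU/\sqrt\sigma$. Comparing their values at each eigenvalue gives

$$|G_t|\le2|G|\le CW,\qquad F\le W\le C|G|\log N.\tag{18}$$

Lemma 3, applied at the times $t^2\sigma$, gives

$$R_{jj}(tZ)\prec\eta^{-1/2},\qquad|W_{kp}|^2\prec\delta_{kp}+g_{kp}+g_{pk}.$$

Expanding $F=1+ZR+(ZR)^*$, the same lemma gives $\|F\circ F\|+\|\Pi(F\circ\bar F)\Pi\|\prec\ell\eta^{-1/3}$.

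Entrywise multiplication by a positive matrix preserves the matrix order. Use $|G|\le sF+\ell/s$ in one factor with $s=\eta^{1/12}$, and in the other with $s=\eta^{1/6}$. This yields

$$\|W\circ W\|+\|\Pi(W\circ\bar W)\Pi\|\prec\ell\eta^{-1/12}.\tag{19}$$

Fix $n$ and put $\xi=W^{1/2}x$. For a list $\mathbf B=(B_1,\dots,B_b)$, $0\le b\le n$, drawn from the $G_t$ and $G_t^*$, define

$$\mathcal D_{\mathbf B}=\int(\xi\otimes\bar\xi)^{\otimes(n-b)}\prod_{i=1}^bx^*B_ix\;d\mu(x),\qquad\mathcal N=\sum_{\mathbf B}\vartheta^{\,b}\|\mathcal D_{\mathbf B}\|^2,$$

where $\vartheta=N^{-\varepsilon_0/2}$ and tensors carry the Euclidean norm. Explicitly,

$$\|\mathcal D_{\mathbf B}\|^2=\iint|x^*Wx'|^{2(n-b)}\prod_i(x^*B_ix)\overline{(x'^*B_ix')}\;d\mu(x)\,d\mu(x').\tag{20}$$

Call the factors $x^*Wx'$ and $x'^*Wx$ *links*, and the other factors *loops*. Each is a martingale. Applying $\mathcal J$ therefore leaves only terms in which at least two factors are replaced by their increments.

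The increment of $G_t$ is $w_tuv^*$, with $w_t=O(h)$, $u=G_te_j$ and $v=G_t^*M^*e_j$. Suppose that $i$ links, $e$ loops at $x$ and $e'$ loops at $x'$ are replaced. We obtain a polylogarithmic number of terms of the form

$$\sum_jc_j\big\langle\mathcal D_{\mathbf B'}[\mathbf u_j],\mathcal D_{\mathbf B''}[\mathbf v_j]\big\rangle,\qquad c_j=O(1).$$

The lists $\mathbf B'$ and $\mathbf B''$ have lengths $b-e$ and $b-e'$. The brackets denote contraction with a tensor product of $i+2e$, respectively $i+2e'$, vectors $W^{-1/2}u$, $W^{-1/2}v$ or their conjugates.

For a non-empty product, (18) bounds the Gram matrix $\Gamma$ of the $\mathbf u_j$ by a constant times an entrywise product of copies of $W$ and $\bar W$. In particular $\|\Gamma\|\prec\ell$. Moreover $\sum_j\|\mathcal D[\mathbf u_j]\|^2\le\|\Gamma\|\,\|\mathcal D\|^2$. Including the weight $\vartheta^b$, there are four cases.

1. *A loop is replaced and both products are non-empty.* Cauchy–Schwarz gives a bound $\prec\ell\vartheta^{1/2}\mathcal N$.

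2. *One product is empty.* The other has at least four factors, so $\|\Gamma\|\prec\max_k\sum_p|W_{kp}|^4\prec\ell/\eta$. Then $\|\sum_jc_j\mathbf u_j\|^2\le CN\|\Gamma\|\prec\ell^2$, and the term is $\prec\ell\vartheta\mathcal N$.

3. *Only links are replaced, two of them with the same orientation.* Both Gram matrices contain $W\circ W$ or its conjugate. By (19) the term is $\prec\ell\eta^{-1/12}\mathcal N$.

4. *Exactly two links are replaced, with opposite orientations.* As in (11), products $w_tw_{t'}$ and their conjugates average to zero. In the remaining terms each side contains a factor $x^*\varphi\,e_je_j^*\varphi'^*x$. Here $\varphi\varphi'^*$ is $G_tG_{t'}^*$ or its adjoint, and
$$G_tG_{t'}^*=\frac{G_t+G_{t'}^*-1}{1-tt'\sigma}.$$
Write $e_je_j^*=(e_je_j^*-1/N)+1/N$. The first part has Gram matrix at most $C\Pi(W\circ\bar W)\Pi$. The second produces a new loop with coefficient $O(\ell/N)$, because $1=G_0$. Cauchy–Schwarz bounds the term by $O_\prec\big(\ell\eta^{-1/12}+\ell/(\eta\vartheta)\big)\mathcal N$.

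Outside the very likely event used here, all quantities are bounded by powers of $N$. Thus

$$\frac d{d\sigma}\mathbb E\mathcal N\le\ell N^{-\varepsilon_0/20}\,\mathbb E\mathcal N+N^{-1}.$$

At $\eta=\eta_1$ we have $\mathcal N\prec1/\eta_1$. For $b<n$ this follows from (20), from $\mathrm{Tr}\,W^2\prec N\ell$, and from bounds $O_\prec(1)$ on the moments of all factors. For $b=n$ it follows because $\mu$ has total mass zero, while $x^*Bx-1$ is $O_\prec(\eta_1^{-1/2})$ in every moment of $\mu_0$ and $\mu_1$. Gronwall's inequality and the empty list $\mathbf B$ give the following.

**Lemma 4.** *For fixed $n$ and fixed small $\varepsilon_0$, at $\ell=N^{1-\varepsilon_0}$ and for large $N$,*

$$\mathbb E\Big\|\int(\xi\otimes\bar\xi)^{\otimes n}\,d\mu\Big\|^2\le\eta_1^{-1/2}.$$

The exponent on the right does not depend on $\varepsilon_0$. We can therefore afford to lose any fixed power of $\eta=N^{\varepsilon_0}$.

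## 6. Spectral statistics

Consider the Hermitian matrix $\mathcal C=i(1+M)(1-M)^{-1}$, with eigenvalues $-\cot(\theta_n/2)$. The law of $M$ is invariant under multiplication by a phase, so the mean density of eigenphases is uniform. This makes $\|\mathcal C\|_{\rm HS}/N$ tight. The mean value theorem in that phase shows that $\mathrm{Tr}\,\mathcal C/N$ is standard Cauchy. Hence the event

$$\Omega_H=\{\|\mathcal C\|_{\rm HS}+|\mathrm{Tr}\,\mathcal C|\le HN\}$$

has probability tending to one as $H\to\infty$, uniformly in $N$.

Fix $n$. For $a=0,1$ let $Y^{(a)}=(x_i^*\mathcal Cx_j)_{i,j\le n}$, where the $x_i$ are independent with law $\mu_a$. We first show that these two matrices have the same limiting laws.

Write $\mathcal C=i(G-G^*)+A$, so that $A=(1-\sqrt\sigma)^2|G|^2\mathcal C$. Since $W\ge|G|^2/\ell$, on $\Omega_H$ we have

$$\|W^{-1/2}AW^{-1/2}\|_{\rm HS}\le H\eta.$$

Given $M$, a mixed moment of the $x_i^*Ax_j$ is a scalar product between copies of this matrix and the tensors $\int(\xi\otimes\bar\xi)^{\otimes k}d\mu_a$. These tensors have norm $\prec1$. By Lemma 4 the moments for $a=0$ and $a=1$ differ by $o(1)$ in probability, if $\varepsilon_0$ is small enough for the given degree.

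By Lemma 3, all conditional moments of $x_i^*(G-G^*)x_j$ tend to zero in probability. For $\mu_1$ this uses the trace and Hilbert–Schmidt norm of $G-G^*$. For $\mu_0$ it uses the rarity of close pairs.

On $\Omega_H$, the conditional $L^k$ norms of the entries of $Y^{(1)}$ are at most $CHk$, as they are Gaussian quadratic forms. Hölder's inequality then shows that all conditional moments of $Y^{(0)}$ and $Y^{(1)}$ differ by $o(1)$ in probability. The laws obeying these $L^k$ bounds form a compact family and are determined by their moments. So $Y^{(0)}$ and $Y^{(1)}$ are tight and have the same subsequential limits.

Let $Y$ be such a limit and put $V=(Y-i)(Y+i)^{-1}$. Its law has two invariances.

* The law of $Y^{(1)}$ is invariant under unitary conjugation. Hence so is the law of $V$.
* With probability $1-o(1)$, the matrix $Y^{(0)}$ is built on a set $I$ of $n$ distinct sites. Up to conjugation by a diagonal unitary, its Cayley transform is
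$$M_{II}+M_{II^c}(1-M_{I^cI^c})^{-1}M_{I^cI}=D_IS,$$
where $S$ is independent of $D_I$. Hence the law of $V$ is invariant under left multiplication by diagonal unitaries.

Every unitary matrix is conjugate to a diagonal one. The law of $V$ is therefore invariant under all left multiplications, and so it is Haar measure on $\mathrm U(n)$.

It remains to recover the spectrum of $M$. We have $Y^{(1)}/n=n^{-1}\Xi^*(\mathcal C/N)\Xi$, where $\Xi$ is a standard complex Gaussian $N\times n$ matrix. On $\Omega_H$ split $\mathcal C/N=A_1+A_2$, with $A_1$ containing the eigenvalues of modulus greater than $\epsilon$.

The rank of $A_1$ is at most $H^2/\epsilon^2$. By the law of large numbers, the non-zero eigenvalues of $n^{-1}\Xi^*A_1\Xi$ approach those of $A_1$ as $n\to\infty$, uniformly in $N$. For the remainder, Wick's formula gives

$$\mathbb E_\Xi\mathrm{Tr}(n^{-1}\Xi^*A_2\Xi)^4=\mathrm{Tr}A_2^4+O_{H,\epsilon}(1/n)\le\epsilon^2H^2+O_{H,\epsilon}(1/n).$$

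Let $N\to\infty$, $n\to\infty$, $\epsilon\to0$ and $H\to\infty$, in this order. By Weyl's inequality, any fixed number of largest and smallest eigenvalues of $\mathcal C/N$ have the same joint limit as those of $Y/n$.

The rescaled eigenphases of a Haar unitary converge to the sine process [19]. Also $-N^{-1}\cot(\pi x/N)\to-1/(\pi x)$. Hence the points $N\theta_n/2\pi$ converge to the sine process too.

Let $\mathsf N_N(s)$ be the mean fraction of rescaled spacings not exceeding $s$. The probability $E_N(s)$ that an interval of length $s$ is empty is convex in $s$, with right derivative $\mathsf N_N(s)-1$. It converges to the smooth sine-process gap probability $E(s)$, so the derivatives converge as well.

Finally, let $u$ be a unit eigenvector with $|\theta|\le1/\ell$. Its eigenvalue under $W$ is at least $c\ell$. Contracting the tensor of Lemma 4 with copies of $W^{-1/2}u$ and its conjugate gives

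$$\Big|N^{n-1}\sum_k|u_k|^{2n}-n!\Big|\le(C\eta)^n\Big\|\int(\xi\otimes\bar\xi)^{\otimes n}d\mu\Big\|,$$

which tends to zero in probability when $\varepsilon_0$ is small. This completes the proof of our result.

**Theorem.** *Let $N\to\infty$ subject to (2).*

*(a) The point process $\{N\theta_n/2\pi\}$ converges in distribution to the determinantal process with kernel*

$$\frac{\sin\pi(x-y)}{\pi(x-y)}.$$

*(b) For every $s>0$, $\mathsf N_N(s)\to1+E'(s)$, where $E(s)$ is the Fredholm determinant of one minus this kernel on $[0,s]$.*

*(c) For fixed $n$ and $L$, $N^{n-1}\sum_k|u_k|^{2n}\to n!$ in probability, uniformly over unit eigenvectors with $|\theta|\le L/N$.*

By rotation invariance the same statements hold near any prescribed point of the circle.

## 7. Summary

The local statistics of the non-symmetric ensemble (1) have been determined, with no conjectural input, for all parameters satisfying (2). For Diophantine $\alpha$ and a density-one set of dimensions, this proves the GUE behaviour observed in [5], for the whole local point process as well as the spacings.

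For $\alpha=m/q$ in the range (2), the intermediate statistics of [4, 5] are replaced by the sine process, whatever the admissible residue. The eigenvector moments are Gaussian, in contrast with the multifractality found numerically at fixed $q$ [20].

The proof does not cover a fixed denominator, where the formulas of [5] remain conditional on the Poisson conjecture. It also does not cover the symmetric ensemble.

## Appendix

We prove (14)–(16), assuming (13) and $\|K\|\le\ell\Lambda^{1/3}$.

**Weighted norms.** Fix $j$ and put $\omega_a=T_{aj}+T_{ja}+\delta_{aj}$. Then $\sum\omega_a\le C\ell$. Also $\omega_a\le2\Lambda$, except at $O(\nu)$ indices where $\omega_a\le C$. Let $\mathfrak m=1/\tau-\ell\in(0,\ell]$. For real vectors define

$$\|x\|_+^2=\sum\omega_ax_a^2,\qquad\|x\|_-^2=\sum x_a^2/\omega_a,\qquad[x]=\min_{c\in\mathbb R}\|x-c\|_++\sqrt{\mathfrak m/\ell}\,\|x\|_+.$$

Every estimate below also holds for the transposed matrices.

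From (11),

$$\Delta T_{ab}=2\,\mathrm{Re}(wR_{aj}R_{jb}\bar R_{ab})+|w|^2T_{aj}T_{jb},\qquad\Delta\rho_a=2\,\mathrm{Re}(wG_{aj}R_{ja}).\tag{A.1}$$

At least one of $R_{aj}$, $R_{ja}$ is bounded by $\sqrt\Lambda$, so $|\Delta\rho_a|^2\le C|h|^2\omega_a\min(\omega_a,\Lambda)$. With $\zeta_a=\sum_b\bar R_{ab}R_{jb}x_b$ we have

$$|(\Delta Tx)_a|\le C|h||R_{aj}|\big(|\zeta_a|+|R_{aj}||\zeta_j|\big),\tag{A.2}$$

where $\|\zeta\|_2\le2\ell\|x\|_+$ and $\|\zeta\|_\infty\le C\sqrt\ell\|x\|_+$.

Now $\Delta\mathcal L=(\ell\Delta\rho-\Delta T)+\mathfrak m\Delta\rho$. By (5), the expression in parentheses annihilates constants. This conservation law is what lets us replace $\|x\|_+$ by $[x]$:

$$\|\Delta\mathcal Lx\|_-\le C|h|\ell[x],\qquad\|\Delta\mathcal Lx\|_+\le C|h|\ell\sqrt\Lambda\,[x].$$

By (6) and (13), $\|\mathcal L^{-1}x\|_+\le C\ell^{-1}(\|x\|_++\Lambda\|x\|_-)$. Hence

$$\|\mathcal L^{-1}\Delta\mathcal Lx\|_+\le C|h|\sqrt\Lambda\,[x].$$

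For $\mathcal L'=\mathcal L+\Delta\mathcal L$, the resolvent identity and $[x]\le2\|x\|_+$ then give

$$\|(\mathcal L'^{-1}-\mathcal L^{-1})x\|_+\le C|h|\sqrt\Lambda\,\|\mathcal L^{-1}x\|_+.$$

**Expansion of a jump.** Fix $k,p$. Let $y$ and $s$ be the $k$th rows of $T\mathcal L^{-1}$ and $\Delta T$. Let $y'$ and $s'$ be the $p$th columns of $\mathcal L^{-1}T$ and $\Delta T$. Direct multiplication gives

$$\Delta\Psi_{kp}=sy'+ys'-y\,\Delta\mathcal L\,y'+Q_j,\qquad Q_j=(s-y\Delta\mathcal L)\mathcal L'^{-1}(s'-\Delta\mathcal Ly').\tag{A.3}$$

Since $y'=\tau\rho^{-1}\Theta e_p$, (13) gives $\|y'\|_+\le C\Lambda/\sqrt\ell$. Choosing $c=y'_j$ in $[y']$ and using (5),

$$\sum_j[y']^2\le C\,y'^T\mathcal Ly'=C\,y'^TTe_p\le C\Lambda.$$

From (A.1), $\|s'\|_-\le C|h|\sqrt\ell\,|R_{jp}|$ and $\|s'\|_+\le C|h|\Lambda\sqrt\ell\,|R_{jp}|$. Therefore $\|\mathcal L^{-1}s'\|_+\le C|h|\Lambda|R_{jp}|/\sqrt\ell$.

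Put $a_j=\sqrt\ell\,[y]+\sqrt\Lambda|R_{kj}|$ and $a_j'=\sqrt\ell\,[y']+\sqrt\Lambda|R_{jp}|$. Their squares sum over $j$ to $O(\ell\Lambda)$. Both are $O(\sqrt\Lambda)$, and both are $O(\Lambda)$ for non-exceptional triples. The preceding bounds give

$$Q_j=s\mathcal L^{-1}s'+O(|h|^2\sqrt\Lambda\,a_ja_j'),\qquad|s\mathcal L^{-1}s'|\le C|h|^2\Lambda|R_{kj}R_{jp}|,\tag{A.4}$$

$$|y\,\Delta\mathcal L\,y'|\le C|h|\Lambda\sqrt\ell\,[y'],\qquad|sy'|\le C|h|\Lambda|R_{kj}|.$$

For $x=y'$ in (A.2), $\zeta_k$ is the $(j,k)$ entry of $R\,\mathrm{diag}(y')R^*$. Thus

$$\sum_j|\zeta_k|^2\le4\ell^2\sum_bT_{kb}y_b'^2\le C\ell\Lambda^2.$$

Separating close pairs gives $\sum_j\oint|sy'|^2/|h|^2\le C\ell\Lambda^3$, and likewise for $ys'$. Together with (A.4) and the bound on $y\,\Delta\mathcal L\,y'$, this proves (15).

**Drift.** The first three terms of (A.3) are the differential of $\Psi_{kp}$ in $(T,\rho)$. By (12) and $d\tau/d\sigma=-1$, their contribution together with $\partial_\sigma$ is $-(T\rho^{-1}T)_{kp}$. It remains to estimate $\sum_j\oint Q_j/|h|^2$.

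The error in (A.4) contributes $O(\ell\Lambda^{3/2})$. So do the parts of $s\mathcal L^{-1}s'$ containing the second term of $\Delta T$ in (A.1), since they carry an additional factor $|R_{kj}|$ or $|R_{jp}|$. By (11), what remains is

$$2\,\mathrm{Re}\sum_{a,b}\bar R_{ka}(\mathcal L^{-1})_{ab}R_{bp}B_{ab},\qquad B_{ab}=\sum_jx_jR_{ja}\bar R_{bj},\qquad x_j=\frac{R_{kj}\bar R_{jp}}{\rho_j}.$$

Here $\|x\|^2\le C\ell\Lambda$ and $\|B\|_{\rm HS}\le C\ell^{3/2}\|x\|$. Insert (6). The diagonal part of $\mathcal L^{-1}$ gives

$$2\tau\sum_{j,a}x_jK_{ja}\bar x_a=O(\ell\Lambda^{4/3}).$$

The other part is at most

$$C\tau^2\|B\|_{\rm HS}\Big(\sum_{a,b}T_{ka}\Theta_{ab}^2T_{bp}\Big)^{1/2}\le C\ell\Lambda^{3/2}.$$

This proves (14).

**Size after a jump.** By (11), $T_{ab}+\Delta T_{ab}\le2T_{ab}+CT_{aj}T_{jb}$. The matrix $\mathcal L'^{-1}$ has non-negative entries. The estimates above, with $s=s'=0$, give $T\mathcal L'^{-1}T=\Psi+O(\Lambda^2)$ entrywise. Hence

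$$\Psi_{kp}+\Delta\Psi_{kp}\le C\big(\Psi_{kp}+T_{kj}\Psi_{jp}+\Psi_{kj}T_{jp}+T_{kj}\Psi_{jj}T_{jp}+\Lambda^2\big).$$

Since $\eta\Lambda^2\le1$, this and (7) prove (16).
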